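\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short computation of the Chern character of the multilayer fractional quantum Hall bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
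The multilayer quantum Hall states with coupling matrix $K$ on a Riemann surface of genus $g$ form a vector bundle over the Jacobian. For completely filled states with $K-I$ non-negative, Abad Aldonza and Dupont showed that its Chern character is $\det(K)^g e^{-|K^{-1}|\theta}$, which settled two conjectures of Keski-Vakkuri and Wen. We give a short proof, in which we expand a quadratic expression with values in a Picard group and then complete the square. It needs no Grothendieck--Riemann--Roch formula, no vanishing theorem and no cohomology of symmetric products. It applies to every positive definite $K$ and shows that the bundle is projectively flat. As a complement, we deduce a closed form for the Chern character in the presence of non-localized quasi-holes.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The quantum Hall effect on a Riemann surface}

Consider charged particles on a compact Riemann surface $C$ in a fixed magnetic field. The Aharonov--Bohm fluxes through the cycles of $C$ can still vary, and they are parametrized by the Jacobian of $C$. The ground states form a vector bundle $V$ over this torus. The rank of $V$ is the degeneracy of the system, and the class $c_1(V)/\rk(V)$ is interpreted as its Hall conductance \cite{KS}.

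\subsection{Multilayer wavefunctions and their bundles}

Halperin \cite{Hal} and Keski-Vakkuri and Wen \cite{KW} extended Laughlin's wavefunctions to particles distributed among $k$ layers, coupled by a symmetric matrix $K$. It was conjectured in \cite{KW} that completely filled states in genus $g$ have degeneracy $\det(K)^g$ and conductance $|K^{-1}|$, where $|A|$ stands for the sum of the entries of a matrix $A$.

In genus one, a wavefunction is a fixed factor times a theta function of the centers of mass \cite{HR,KW}. Burban and Klevtsov \cite{BK} used this to study the bundle by Fourier--Mukai transform. For one layer in any genus, Klevtsov \cite{Kl} constructed explicit states, and Klevtsov and Zvonkine \cite{KZ} found the Chern character with the Grothendieck--Riemann--Roch formula.

Abad Aldonza and Dupont \cite{AD} extended that method to several layers and proved both conjectures for $K-I$ non-negative. Their proof takes as input the Todd class and the class of the diagonal of a symmetric product. It continues with Kodaira vanishing, an integration over projective bundles and a Berezin integral. Dupont and Klevtsov \cite{DK} treated moving quasi-holes by Grothendieck--Riemann--Roch under the same assumption on $K$.

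The work closest to ours is that of Eum \cite{Eum}, on a single layer. From the projective bundle structure of the symmetric product and the Chern class computation of \cite{KZ}, Eum deduces that the line bundle of completely filled states descends to the Jacobian. This identifies the Laughlin bundle with a Fourier--Mukai transform, to which Mukai's results apply.

Our purpose is to prove the main theorem of \cite{AD} directly from classical facts about Jacobians. We also descend to the centers of mass, but we obtain the descent, for any number of layers, from a three-line identity between line bundles. No computation on symmetric products has to come first. One change of variables then finishes the proof. This last step adapts the argument behind Mukai's splitting of the transform of an ample line bundle under an isogeny \cite[Prop.~3.11]{Muk}. It also mirrors the way physicists obtain $|K^{-1}|$ by integrating out Chern--Simons fields (see \cite{Tong}).

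\subsection{Geometric model}

We use the model of \cite{AD}. Let $C$ have genus $g$, fix $z_0\in C$, and identify $J=\pic^0(C)$ with $\pic^d(C)$ by tensoring with $\cO(dz_0)$. The Poincar\'e bundle $P_0$ is the unique line bundle on $C\times J$ which restricts to $c$ on each $C\times\{c\}$ and is trivial on $\{z_0\}\times J$. Its twist by the pullback of $\cO(dz_0)$ is denoted by $P_d$.

\begin{definition}
A \textit{configuration} $(K,g,d,\vec n)$ consists of a symmetric $k\times k$ matrix $K$ with entries in $\mathbb N$, the genus $g$, an integer flux $d$, and particle numbers $n_1,\dots,n_k\geq g$. Its \textit{numbers of non-localized quasi-holes} are
$$p_i=d-\sum_jK_{ij}n_j-(g-1)K_{ii}.$$
It is \textit{completely filled} if all the $p_i$ vanish. In the notation of \cite{AD}, this reads $K\vec n=\vec d-(g-1)\vec K$.
\end{definition}

Put $N=\sum n_i$. The coordinates on $C^N\times J$ are written $z^i_\lambda$ (for $1\le i\le k$, $1\le\lambda\le n_i$) and $y$. The particles collide along the divisors
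$$\Delta_{ii}=\sum_{\lambda<\mu}\{z^i_\lambda=z^i_\mu\},\qquad \Delta_{ij}=\sum_{\lambda,\mu}\{z^i_\lambda=z^j_\mu\}\quad(i<j).$$
Let $X=\prod_iS^{n_i}C$ be the quotient of $C^N$ by $G=\prod_i\mathfrak S_{n_i}$. We write $s$ for the quotient map, and also for its product with an identity map. The universal line bundle $\cL_K$ on $X\times J$ satisfies
\begin{equation}\label{eq:def}
s^\star\cL_K=\bigotimes_{i,\lambda}(z^i_\lambda,y)^\star P_d\ \otimes\ \cO\Big(-\sum_{i\le j}K_{ij}\Delta_{ij}\Big),
\end{equation}
and this determines it by lemma \ref{lem:injective}. Its sections over $X\times\{y\}$ are the multilayer wavefunctions for the fluxes $y$. The \textit{multilayer bundle} $V=V_{K,g,d,\vec n}$ is the direct image of $\cL_K$ on $J$.

\subsection{Main result}

Let $\theta$ be the class of a theta divisor on $J$. Chern characters are taken in $H^\bullet(J,\mathbb Q)$.

\begin{theorem}\label{thm:main}
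Let $(K,g,d,\vec n)$ be a completely filled configuration with $K$ positive definite. Then $V$ is a vector bundle and
$$\ch(V)=\det(K)^g\,e^{-|K^{-1}|\theta}.$$
Moreover, the pullback of $V$ under multiplication by $\det(K)$ on $J$ is a direct sum of copies of one line bundle.
\end{theorem}

This contains \cite[Theorem 1]{AD}, whose hypotheses $K-I\geq0$ and $n_i>2g-1$ imply ours.

\begin{corollary}\label{cor:main}
For such a configuration the degeneracy is $\det(K)^g$ and the conductance is $-|K^{-1}|\theta$. The bundle $V$ is projectively flat, that is, $\mathbb P(V)$ admits locally constant transition functions.
\end{corollary}

We make no claim about the particular connection defined by the $L^2$ product of wavefunctions. Localized quasi-holes are covered by remark \ref{rem:localized}. For non-localized ones, we recover \cite[Theorem 4]{AD} in the following form.

\begin{theorem}\label{thm:general}
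Let $(K,g,d,\vec n)$ be a configuration with $n_i\geq\max(2g,1)$ for all $i$. If some $p_i$ is negative, then $V=0$. If all $p_i\geq0$ and $K-I$ is non-negative, then $V$ is a vector bundle and $\ch(V)$ is the coefficient of $t_1^{p_1}\cdots t_k^{p_k}$ in
$$\frac{\det(K_t)^g\,e^{-|K_t^{-1}|\theta}}{\prod_i(1-t_i)^{n_i+1-g}},\qquad\text{where}\quad K_t=K+\diag\Big(\frac{t_i}{1-t_i}\Big).$$
\end{theorem}

\subsection{Outline of the paper}

Section \ref{sec:bundles} introduces a bilinear bracket with values in line bundles. In section \ref{sec:LK} we use it to write $\cL_K$ as a quadratic expression in the centers of mass. In subsection \ref{subsec:filled} we complete the square and prove theorem \ref{thm:main}. Subsection \ref{subsec:general}, on which nothing earlier depends, proves theorem \ref{thm:general}.

\section{Important line bundles}\label{sec:bundles}

\subsection{Classical facts about the Jacobian}

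From now on Picard groups are written additively. Let $\iota:C\to J$ be the map $z\mapsto\cO(z-z_0)$. We choose the theta divisor
$$\Theta=\{-\iota(z_1)-\dots-\iota(z_{g-1}) : z_1,\dots,z_{g-1}\in C\}.$$
(If $g=0$, then $J$ is a point and $\Theta$ is empty.) For morphisms $u,v$ from a variety $T$ to $J$, define elements of $\pic(T)$ by
$$q(u)=u^\star\cO(\Theta),\qquad \br uv=q(u+v)-q(u)-q(v).$$
Both commute with pullback, and the bracket is symmetric. We use four textbook facts.

\begin{itemize}
\item[(A)] \textit{Theorem of the cube} \cite[\S6, Cor.~2]{Mum}. The bracket is additive in each argument. In particular,
$$q\Big(\sum_\lambda u_\lambda\Big)=\sum_\lambda q(u_\lambda)+\sum_{\lambda<\mu}\br{u_\lambda}{u_\mu}.$$

\item[(B)] \textit{Riemann's theorem} \cite[6.6--6.8]{Mil}. The divisor $\Theta$ is a principal polarization. For each point $c\in J$, one has $q(\iota+c)=\cO(gz_0)-c$ in $\pic(C)$.

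\item[(C)] \textit{The theorems of Abel and Jacobi} \cite[Ch.~I]{ACGH}. For $n\geq g$, the map $S^nC\to J$ sending $\sum z_\lambda$ to $\sum\iota(z_\lambda)$ is surjective, and its fibers are projective spaces.

\item[(D)] \textit{The count of theta functions} \cite[\S\S2--3]{Mum}. On a complex torus $\mathbb C^r/\Lambda$, view the first Chern class of a line bundle as a Hermitian form $H$ on $\mathbb C^r$ with $\im H$ integral on $\Lambda$. If $H$ is positive definite, the space of sections has dimension $\sqrt{\det(\im H)}$, the determinant being taken in a basis of $\Lambda$.
\end{itemize}

In the language of (D), the first part of (B) says that the form $H_\Theta$ of $\cO(\Theta)$ is positive definite and that $\det(\im H_\Theta)=1$.

\subsection{The Poincar\'e bundle and the diagonal}

For a morphism $z:T\to C$, put $\xi(z)=z^\star\cO(z_0)$. Let $\Delta\subset C\times C$ be the diagonal. The following relations are standard.

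\begin{lemma}\label{lem:relations}
For morphisms $z,z':T\to C$ and $y:T\to J$,
\begin{align}
q(\iota z)&=g\,\xi(z),\label{eq:q}\\
(z,y)^\star P_d&=d\,\xi(z)-\br{\iota z}{y},\label{eq:P}\\
(z,z')^\star\cO(-\Delta)&=\br{\iota z}{\iota z'}-\xi(z)-\xi(z').\label{eq:Delta}
\end{align}
\end{lemma}

\begin{proof}
It suffices to take $T=C$, $C\times J$ and $C\times C$ respectively, with the coordinate maps. Eq.~\eqref{eq:q} is (B) with $c=0$.

By (B), the restriction of $-\br{\iota z}{y}$ to $C\times\{c\}$ is $q(\iota)-q(\iota+c)=c$. Its restriction to $\{z_0\}\times J$ is trivial, since $\iota(z_0)=0$. So this bundle is $P_0$, which gives \eqref{eq:P}.

Consequently $-\br{\iota z}{\iota z'}$ restricts to $\cO(w-z_0)$ on each $C\times\{w\}$ and is trivial on $\{z_0\}\times C$. The same holds for $\cO(\Delta)-\xi(z)-\xi(z')$. Two line bundles which agree on all these curves are isomorphic, by the seesaw principle \cite[\S5, Cor.~6]{Mum}. This gives \eqref{eq:Delta}.
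\end{proof}

\section{The line bundle $\cL_K$ in terms of the centers of mass}\label{sec:LK}

The center of mass of layer $i$ is $x_i=\sum_\lambda\iota(z^i_\lambda)$. These define a map $\rho:X\times J\to J^k\times J$, which is the identity on the last factor. For any symmetric integer matrix $K$, define line bundles on $J^k$ and on $J^k\times J$ by
$$Q(x)=\sum_iK_{ii}\,q(x_i)+\sum_{i<j}K_{ij}\br{x_i}{x_j},\qquad M(x,y)=Q(x)-\sum_i\br{x_i}{y}.$$
Let $\xi_i\in\pic(X)$ be given by the divisor where layer $i$ has a particle at $z_0$, so that $s^\star\xi_i=\sum_\lambda\xi(z^i_\lambda)$.

\begin{proposition}\label{prop:LK}
For every configuration, we have in $\pic(X\times J)$
$$\cL_K=\rho^\star M+\sum_ip_i\,\xi_i.$$
\end{proposition}

The image of this identity in cohomology is \cite[Theorem 3]{AD}. The next lemma allows us to check it on the Cartesian product.

\begin{lemma}\label{lem:injective}
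For a connected projective manifold $T$, the map $s^\star:\pic(X\times T)\to\pic(C^N\times T)$ is injective.
\end{lemma}

\begin{proof}
Suppose that $s^\star F$ is trivial. It has a nowhere vanishing section, unique up to a scalar, on which $G$ therefore acts by a character. This character is trivial, because $G$ acts trivially on the fiber of $s^\star F$ at a fixed point $(z_0,\dots,z_0,t)$. Hence the section descends and trivializes $F$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:LK}]
We work on $C^N\times J$ and omit pullbacks. Sum \eqref{eq:P} over particles and \eqref{eq:Delta} over pairs of particles. Using (A), and also \eqref{eq:q} in the last line, we get
\begin{align*}
\sum_\lambda(z^i_\lambda,y)^\star P_d&=d\,\xi_i-\br{x_i}{y},\\
\cO(-\Delta_{ij})&=\br{x_i}{x_j}-n_j\xi_i-n_i\xi_j\qquad(i<j),\\
\cO(-\Delta_{ii})&=\sum_{\lambda<\mu}\br{\iota z^i_\lambda}{\iota z^i_\mu}-(n_i-1)\xi_i=q(x_i)-(n_i+g-1)\xi_i.
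\end{align*}
Insert these in \eqref{eq:def}. The coefficient of $\xi_i$ is $p_i$, and the other terms add up to $M$.
\end{proof}

\section{Computing the direct image}

\subsection{The completely filled case}\label{subsec:filled}

Let $\pi:J^k\times J\to J$ be the last projection. We write $[m]$ for multiplication by an integer $m$ on $J$. As on any torus, $[m]^\star$ is multiplication by $m^j$ on $H^j(J,\mathbb Q)$.

\begin{proposition}\label{prop:square}
Let $K$ be a positive definite symmetric integer matrix and $\delta=\det(K)$. There is a line bundle $R$ on $J$ such that $[\delta]^\star\pi_\star M\simeq R^{\oplus\delta^g}$. The sheaf $\pi_\star M$ is a vector bundle, with Chern character $\delta^ge^{-|K^{-1}|\theta}$.
\end{proposition}

\begin{proof}
\textit{Completing the square.} The vector $\vec m=\delta K^{-1}(1,\dots,1)^T$ has integer entries, so we can set $\vec my=(m_1y,\dots,m_ky)\in J^k$. Since $\sum_jK_{ij}m_j=\delta$, fact (A) gives
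$$Q(x+\vec my)-Q(x)-Q(\vec my)=\sum_{i,j}K_{ij}\br{x_i}{m_jy}=\sum_i\br{x_i}{\delta y}.$$
The substitution $\Phi(x,y)=(x+\vec my,\delta y)$ therefore separates the variables:
$$\Phi^\star M=Q(x)+R(y),\qquad\text{where}\quad R(y)=Q(\vec my)-\delta\sum_im_i\br yy.$$
The map $[\delta]$ is an unramified covering. Over any open set $U\subset J$ on which it is injective, $\Phi$ is an isomorphism $J^k\times U\to J^k\times[\delta](U)$. Hence
$$[\delta]^\star\pi_\star M\simeq\pi_\star\Phi^\star M\simeq H^0(J^k,Q)\otimes_{\mathbb C}R.$$
In particular $\pi_\star M$ is locally free.

\textit{The rank.} The Hermitian forms of $q(x_i)$ and $\br{x_i}{x_j}$, evaluated on $a,b\in(\mathbb C^g)^k$, are $H_\Theta(a_i,b_i)$ and $H_\Theta(a_i,b_j)+H_\Theta(a_j,b_i)$. So the form of $Q$ is $K\otimes H_\Theta$. It is positive definite, and $\det(K\otimes\im H_\Theta)=\delta^{2g}$. By (D), $\dim H^0(J^k,Q)=\delta^g$.

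\textit{The Chern character.} We have $c_1(q(my))=m^2\theta$, and thus $c_1(\br yy)=2\theta$. Since $\vec m^TK\vec m=\delta\sum_im_i=\delta^2|K^{-1}|$, it follows that
$$c_1(R)=\Big(\vec m^TK\vec m-2\delta\sum_im_i\Big)\theta=-\delta^2|K^{-1}|\theta=[\delta]^\star\big(-|K^{-1}|\theta\big).$$
Therefore $[\delta]^\star\ch(\pi_\star M)=\delta^ge^{c_1(R)}=[\delta]^\star\big(\delta^ge^{-|K^{-1}|\theta}\big)$, and $[\delta]^\star$ is injective on $H^\bullet(J,\mathbb Q)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
All $p_i$ vanish, so $\cL_K=\rho^\star M$ by proposition \ref{prop:LK}. By (C), $\rho$ is a surjection of projective manifolds with connected fibers, so $\rho_\star\cO=\cO$. The projection formula gives $\rho_\star\cL_K=M$. Thus $V=\pi_\star M$, and proposition \ref{prop:square} applies.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:main}]
The degeneracy and the conductance are read off $\ch(V)$. Let $r=\rk(V)$. The bundle $\mathbb P(V)$ is the quotient of $\mathbb P([\delta]^\star V)=J\times\mathbb P^{r-1}$ by the deck group of $[\delta]$. Each deck transformation acts on the second factor through a morphism $J\to\mathrm{PGL}_r(\mathbb C)$, which is constant because the target is affine.
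\end{proof}

\begin{remark}\label{rem:localized}
Quasi-holes localized on a divisor $D_i$ in layer $i$ are described by replacing $\cO(dz_0)$, in that layer, with $\cO(dz_0-D_i)=\cO(d_iz_0)+c_i$. Here $d_i=d-\deg D_i$ and $c_i\in J$. By \eqref{eq:P} we have $z^\star c_i=-\br{\iota z}{c_i}$. So proposition \ref{prop:LK} holds with $d_i$ in place of $d$ in $p_i$, and with $Q(x)-\sum_i\br{x_i}{c_i}$ in place of $Q(x)$. The new term is additive in $x$, and its first Chern class vanishes, as one sees by moving $c_i$ to $0$. Theorem \ref{thm:main} therefore holds in this setting, with the same proof.
\end{remark}

\paragraph{An example.}
Arrange five layers in a ring, with $K_{ii}=2$, $K_{ij}=1$ for neighboring layers, and all other entries zero. The eigenvalues of $K$ are $4$, once, and $(3\pm\sqrt5)/2$, twice each. Thus $K$ is positive definite while $K-I$ is indefinite. For $n_i=n\geq g$ and $d=4n+2(g-1)$, theorem \ref{thm:main} gives $\ch(V)=4^ge^{-5\theta/4}$.

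\subsection{The case of non-localized quasi-holes}\label{subsec:general}

In this subsection we do use Kodaira vanishing and the Grothendieck--Riemann--Roch formula. We also use Mattuck's theorem \cite[Ch.~VII]{ACGH}. It says that for $n\geq2g$, the map $S^nC\to J$ is the bundle of lines in a vector bundle $E_n$ of rank $n+1-g$, and that $\cO(1)$ is given by the divisor where a particle sits at $z_0$. Moreover $c(E_n)=e^{-\theta}$, or equivalently $\ch(E_n^\vee)=n+1-g+\theta$. The two vanishing arguments which open the proof follow \cite{KZ,AD}.

\begin{proof}[Proof of theorem \ref{thm:general}]
By proposition \ref{prop:LK}, $\cL_K$ restricts to $\cO(p_1,\dots,p_k)$ on each fiber $\prod_i\mathbb P^{n_i-g}$ of $\rho$. As $n_i>g$, this has no nonzero section when some $p_i<0$, and then $V=0$.

Now assume that all $p_i\geq0$ and $K-I\geq0$. The ramification formula gives $s^\star\omega_X=\omega_C^{\boxtimes N}(-\sum_i\Delta_{ii})$. By lemma \ref{lem:injective}, $\omega_X$ is thus a member of the family $\cL_I$ with $d=2g-2$. Applying proposition \ref{prop:LK} to both families, we find that the first Chern class of $\cL_K|_{X\times\{y\}}-\omega_X$ is the sum of two terms. The first is the pullback of the semipositive form $(K-I)\otimes H_\Theta$. The second is the class of $\sum_i(p_i+n_i+1-g)\xi_i$, which is ample because its pullback by the finite map $s$ is ample. By Kodaira's theorem, $\cL_K|_{X\times\{y\}}$ has no higher cohomology. So $V$ is a vector bundle and the higher direct images of $\cL_K$ on $J$ vanish.

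The direct image of $\cL_K$ by $\rho$ is $M\otimes\bigotimes_ix_i^\star\Sym^{p_i}E_{n_i}^\vee$, and its higher direct images by $\rho$ vanish. Since $\pi$ has trivial relative tangent bundle, Grothendieck--Riemann--Roch reads
$$\ch(V)=\pi_\star\Big(e^{c_1(M)}\prod_ix_i^\star\ch(\Sym^{p_i}E^\vee_{n_i})\Big).$$
In terms of the Chern roots $\gamma_a$ of $E_n^\vee$,
$$\sum_{p\geq0}t^p\ch(\Sym^pE_n^\vee)=\prod_a\frac1{1-te^{\gamma_a}}=\exp\sum_{l\geq1}\frac{t^l}{l}(n+1-g+l\theta)=\frac{e^{t\theta/(1-t)}}{(1-t)^{n+1-g}}.$$
By the definition of $Q$, adding $\sum_i\frac{t_i}{1-t_i}x_i^\star\theta$ to $c_1(M)$ amounts to replacing $K$ by $K_t$. It remains to show that we may substitute $K_t$ for $K$ in the identity
$$\pi_\star e^{c_1(M)}=\det(K)^ge^{-|K^{-1}|\theta}.$$
For a positive definite integer matrix $K$, the bundle $M$ is ample on the fibers of $\pi$ and so has no higher direct images. The identity then follows from proposition \ref{prop:square} and Grothendieck--Riemann--Roch. Both sides are polynomial in the entries of $K$, since $\theta^{g+1}=0$. Positive definite integer matrices are Zariski dense among symmetric matrices, so the substitution is allowed.
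\end{proof}

\begin{remark}
To compare with \cite[Theorem 4]{AD}, write $\sharp$ for the adjugate. For $A\subset\{1,\dots,k\}$, put $\tau_A=\prod_{i\in A}\frac{t_i}{1-t_i}$ and let $K_{A^c}$ be the principal submatrix on the complement of $A$. Then
$$\det(K_t)=\sum_A\tau_A\det(K_{A^c}),\qquad |K_t^\sharp|=\sum_A\tau_A\,|(K_{A^c})^\sharp|.$$
The numerator in theorem \ref{thm:general} is $\sum_{j=0}^g\det(K_t)^{g-j}|K_t^\sharp|^j(-\theta)^j/j!$. One obtains the sum in \cite{AD} by expanding the powers, since the coefficient of $t^p$ in $t^a(1-t)^{-(n+1-g+a)}$ is $\binom{n-g+p}{p-a}$.
\end{remark}

\end{document}
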